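\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\def\G{\Gamma}
\def\g{\gamma}
\def\s{\sigma}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\U{\mathcal U}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Fermi curves in the first band]{Fermi Curves of Two-dimensional Periodic Schr\"odinger Operators in the First Band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Ilina, Krichever and Nekrasov proved that the Fermi curve of a two-dimensional periodic Schr\"odinger operator with positive analytic potential is an $M$-curve. We extend this theorem to all real square-integrable potentials and all energies up to the top of the first band. In this range the quotient of the Fermi curve by its holomorphic involution is an $M$-curve. Below the top of the band and off the (anti)periodic eigenvalues, the Fermi curve itself is an $(M-d)$-curve, where $d$ is the number of (anti)periodic eigenvalues below the energy minus the number of band crossings at this energy. We also count the poles of the Bloch function on the ovals. The last part of the paper shows that the range of energies is optimal for every lattice.
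\end{abstract}
\maketitle

\section{Introduction}

The study of the two-dimensional periodic Schr\"odinger equation
\begin{equation}\label{shrod}
H\psi=(-\Delta+u(x))\psi=0,\qquad x\in\R^2,
\end{equation}
at a single energy level was begun by Dubrovin, Krichever and Novikov \cite{dkn}. Novikov and Veselov \cite{nv} singled out the algebraic-geometric data that give operators without magnetic field. Krichever \cite{kr} attached a Riemann surface, in general of infinite genus, to every analytic periodic potential; see also \cite{fkt}. We include the energy in the potential, so that the level $E$ of $u$ is the zero level of $u-E$.

In this paper $u$ is real, locally square integrable, and periodic with respect to an arbitrary lattice $\Lambda$. Let $\Lambda^*=\{b: b\cdot\Lambda\subset 2\pi\mathbb Z\}$. A Bloch solution with quasi-momentum $k\in X=\C^2/\Lambda^*$ is a solution of (\ref{shrod}) such that $\psi(x+\g)=e^{ik\cdot\g}\psi(x)$ for $\g\in\Lambda$. The quasi-momenta of nonzero Bloch solutions form the Bloch--Floquet curve $F\subset X$. We call its normalization $\G$ the \emph{Fermi curve}. Both curves carry the commuting involutions
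\[
\s: k\longmapsto -k,\qquad \tau: k\longmapsto-\bar k .
\]
The fixed points of $\s$ in $X$ are the four \emph{half-periods} $\e\in\frac12\Lambda^*/\Lambda^*$. They correspond to (anti)periodic solutions, and zero is called an \emph{eigenlevel} if one of them lies on $F$. The fixed set $\Pi$ of $\tau$ is the union of the four planes $\Pi_\e=\e+i\R^2$. The fixed set of $\s\tau$ is the Brillouin torus $B=\R^2/\Lambda^*$, on which the band functions $E_1(k)\le E_2(k)\le\cdots$ of $H$ are defined. The involutions $\tau$ and $\s\tau$ induce the same real structure on the quotient $\G_0=\G/\s$.

For curves of finite genus, conditions that guarantee a real nonsingular potential were given in \cite{nv,kr,nat}. In particular, Natanzon \cite{nat} showed that the Prym variety has a real component consisting of nonsingular potentials whenever $\G_0$ is an $M$-curve. In the opposite direction, Ilina, Krichever and Nekrasov \cite[Theorem 3.1]{ikn} proved that if $u>0$ is analytic and the lattice is rectangular, then $\G$ is an $M$-curve with respect to $\tau$, and the Bloch function has one pole on each oval but one. Kenyon and Okounkov \cite{ko} had obtained a similar description of the spectral data of periodic dimer models. The authors of \cite{ikn} point out that the necessity of the known conditions is an open question for general real potentials, and they relate the changes of topological type to the eigenlevels.

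The goal of this paper is to find how far the theorem of \cite{ikn} extends into the spectrum. We replace positivity of $u$ by the condition
\begin{equation}\label{hyp}
\max_{k\in B}E_1(k)\ge 0 ,
\end{equation}
which says that the zero level does not lie above the first band. We prove that under this condition alone \emph{$\G_0$ is an $M$-curve} (Theorem \ref{main}). Thus the condition of Natanzon is necessary throughout this range.

The curve $\G$ itself loses ovals, and their number can be computed. Let $N_\e$ be the number of negative eigenvalues of $H$ with quasi-momentum $\e$, and let $N=\sum_\e N_\e$. If (\ref{hyp}) is strict and zero is not an eigenlevel, then $\G$ is an $(M-d)$-curve with
\[
d=N-\nu ,
\]
where $\nu$ is the number of points of $B$ at which two band functions vanish (Theorem \ref{index}). The case of \cite{ikn} is $N=0$. Condition (\ref{hyp}) holds automatically if $N\le3$, but $N$ is unbounded under (\ref{hyp}), as constant potentials on long rectangles show.

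As in \cite{ikn}, we deform the potential and follow the ovals. Positivity is no longer available as an obstruction to degenerations. Instead we use the double Moutard transformation, in the form given by Taimanov and Tsarev \cite{tt}. The fact that transformations of this kind preserve Floquet multipliers is known for Dirac operators \cite{gt,taim}. We show that a forbidden degeneration at a real point would produce a family of Moutard transforms which violates (\ref{hyp}). Harnack's inequality then excludes all the singular points that are not real.

Section 2 contains the facts that hold for all real potentials, and Section 3 proves the two theorems. In Section 4 we show that (\ref{hyp}) cannot be weakened. For every lattice there are small trigonometric potentials for which, immediately above the first band, the real points do not even divide $\G_0$.

\section{Preliminaries}

We write $\langle f\rangle$ for the mean value over $T=\R^2/\Lambda$ and put $\|f\|^2=\langle|f|^2\rangle$. Solutions are understood in $W^{2,2}_{\rm loc}$. This space is an algebra, and its elements are H\"older continuous with exponent $1/2$. We use two standard facts about potentials in $L^2(T)$. The first is the inequality
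\begin{equation}\label{form}
\langle |u||f|^2\rangle\le\tfrac12\|\nabla f\|^2+C\|f\|^2,
\end{equation}
where $C$ depends only on a bound for $\|u\|$. The second is unique continuation: a solution that vanishes on an open set vanishes identically \cite{abg}.

For two solutions $f,g$ the vector field $[f,g]=f\nabla g-g\nabla f$ is divergence free. When it is periodic, we denote its mean value by $J(f,g)$.

The substitution $\psi=e^{ik\cdot x}\xi$ turns (\ref{shrod}) into the equation $H(k)\xi=0$ on $T$, where $H(k)=(-i\nabla+k)^2+u$. This is a Fredholm operator of index zero, analytic in $k$ and $u$, and its transpose is $H(-k)$. Let $\psi_1,\dots,\psi_m$ and $\psi'_1,\dots,\psi'_m$ be bases of the Bloch solutions at $k$ and $-k$. For nearby quasi-momenta and potentials the Lyapunov--Schmidt reduction replaces $H(k)$ by an analytic $m\times m$ matrix $A$. For the given potential,
\begin{equation}\label{A}
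A_{ab}(k+q)=-i\,q\cdot J(\psi'_a,\psi_b)+O(|q|^2).
\end{equation}
Thus $\det A=0$ is a local equation of $F$, defined up to a nonvanishing factor. We call a point of $F$ \emph{singular} if $d\det A=0$ there. This is always so when $m\ge2$.

If $k\in\Pi$, we take real bases, and then $A$ is real on $\Pi$. If $k\in B$, we take $\psi_a$ orthonormal and $\psi'_a=\bar\psi_a$, and reduce by the spectral projection \cite[Ch.~VII, \S1]{kato}. Then $A$ is Hermitian on $B$, and its eigenvalues are the $m$ band functions that vanish at $k$.

Identify $\R^2$ with $\C$ and put $\zeta=k_1+ik_2$, $\eta=k_1-ik_2$. Then
\[
(k+b)^2=(\zeta+b)(\eta+\bar b),\qquad y:=\zeta-\bar\eta=2i\im k ,
\]
and $y$ is a well-defined function on $X$.

Our starting point is the potential $u=1$. Its Fermi curve is the conic $\zeta\eta=-1$, on which $y=\zeta+1/\bar\zeta$. It misses $B$, and its only $\tau$-oval is $|\zeta|=1$, that is, the unit circle in $\Pi_0$. Two points of the conic are identified in $X$ when $k^2=(k+b)^2=-1$ with $b\neq0$. This gives $\re k=-b/2$ and $|\im k|^2=1+|b|^2/4$. Hence all singular points of $F$ lie in $\Pi$ and satisfy $|\im k|>1$.

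To deal with infinite genus we truncate the curve. Fix a basis $b_1,b_2$ of $\Lambda^*$ and put
\[
Q_n=\{t_1b_1+t_2b_2:\ |t_j|\le n+\tfrac12\},\qquad F_n=\{k\in F:\ y\in Q_n\}.
\]
Let $\G_n$ be the part of $\G$ over $F_n$. The following lemma is a weak form of the asymptotic description in \cite{kr,fkt}.

\begin{lem}\label{asym}
For large $n$, uniformly for bounded $\|u\|$, the part of $F$ over a neighborhood of $\partial Q_n$ consists of two nonsingular sheets, each mapped diffeomorphically by $y$. The two curves $C^\pm$ over $\partial Q_n$ depend continuously on $u$, and $\s C^\pm=C^\pm$, $\tau C^\pm=C^\mp$. As $n\to\infty$, on $C^+$ we have $\eta=o(1)$ and $d\eta/d\zeta=o(1)$, and the periodic factor $\xi$ of the Bloch solution satisfies $\sup|\xi-1|=o(1)$, $\|\nabla\xi\|=O(1)$.
\end{lem}

\begin{proof}
Fix $c>0$ such that the distances between points of $\Lambda^*$, and from $\Lambda^*$ to every $\partial Q_n$, exceed $4c$. Let $y$ be within $c$ of $\partial Q_n$. Call $b$ resonant if $|\zeta+b|<c$ or $|\bar\eta+b|<c$. There is at most one resonant $b$. For every $b$ the larger of these two numbers is at least $|y|/2$. Hence the sum of $|(k+b)^2|^{-2}$ over the nonresonant $b$ is $O(n^{-2}\log n)$.

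Let $K$ invert $(-i\nabla+k)^2$ on the nonresonant Fourier modes and annihilate the resonant one. By the Cauchy--Schwarz inequality its norm from $L^2$ to $L^\infty$ is $o(1)$. So $Ku$ has norm $o(1)$ on $L^\infty$. If no $b$ is resonant, then $H(k)\xi=0$ gives $\xi=-Ku\xi$, and $\xi=0$.

Otherwise, after a shift of $k$ and possibly an application of $\tau$, we have $|\eta|<c$. Then $\xi=(1+Ku)^{-1}1$ up to a factor, and the remaining equation is
\[
\zeta\eta+\langle u(1+Ku)^{-1}1\rangle=0 .
\]
Its second term is holomorphic and bounded for $|\eta|<c$ and $\zeta$ within $2c$ of $\partial Q_n$. By Rouch\'e's theorem there is exactly one root $\eta(\zeta)=O(1/n)$, and it is simple. By Cauchy's estimate $d\eta/d\zeta=O(1/n)$. This gives one sheet, and $\tau$ gives the other. The bound for $\nabla\xi$ holds because $|b|/|(k+b)^2|$ is bounded for $b\ne0$.
\end{proof}

From now on $n$ is sufficiently large; the required size will depend only on a bound for $\|u\|$. The variety $X\cong(\C^*)^2$ contains no compact curves. Hence $F_n$ has finitely many singular points, and every component of the compact surface $\G_n$ contains $C^+$ or $C^-$. These two curves miss $B\cup\Pi$.

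We recall some facts from \cite{mil}. In a small ball about an isolated singular point $p$, any sufficiently small nonsingular perturbation of the local equation defines the \emph{Milnor fibre}. It is connected, has one boundary circle for each of the $r_p$ branches, and has first Betti number $2\delta_p-r_p+1>0$. Here $\delta_p\ge1$ is the delta invariant, and $\delta_p\ge m(m-1)/2$ if the equation vanishes to order at least $m$. Put
\begin{equation}\label{G}
G_n=\sum_{p\in F_n}\delta_p-\tfrac12\chi(\G_n).
\end{equation}
Then $-2G_n$ is the Euler characteristic of the surface obtained from $F_n$ by replacing a neighborhood of each singular point with its Milnor fibre. Therefore $G_n$ does not depend on $u$.

Let $F^\circ$ be the set of nonsingular points of $F_n$ outside $B\cup\Pi$.

\begin{lem}\label{path}
Every point of $F^\circ$ can be joined in $F^\circ$ to $C^+$ or to $C^-$.
\end{lem}

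\begin{proof}
Let $Z$ be a component of $\G_n/\s$. If $\tau Z\ne Z$, then $Z$ has no real points and contains a boundary circle. If $\tau Z=Z$, then $Z$ contains both boundary circles. The nonreal part of $Z$ is then a double cover of a connected surface, namely $Z/\tau$ without its ovals. So each of its components contains a boundary circle. Removing finitely many points changes nothing, and paths lift to $F^\circ$.
\end{proof}

We say that $\G_0$ is an \emph{$M$-curve} if, for all large $n$, the real points cut $\G_n/\s$ into two planar domains. If this surface is connected and has genus $g$, it has at most $g+1$ ovals by Harnack's inequality, and the condition says that equality holds. We say that $\G$ is an \emph{$(M-d)$-curve} if, for all large $n$, the surface $\G_n$ is connected and $\tau$ has $g_n+1-d$ ovals on it, where $g_n$ is its genus.

\section{The Fermi curve in the first band}

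\begin{theo}\label{main}
Let $u\in L^2(T)$ be real and let $\max_BE_1\ge0$. Then $F$ has no singular points outside $B\cup\Pi$, and $\G_0$ is an $M$-curve.
\end{theo}

Let $\U$ be the open set of real potentials with $\max_BE_1>0$. We call $u$ \emph{regular} if $u\in\U$ and zero is not an eigenlevel. Let $\psi(x,p)$ be a nonzero Bloch solution depending holomorphically on a local parameter $p\in\G$. The zeros of $\psi(0,p)$ form the pole divisor $D$ of the normalized Bloch function $\psi(x,p)/\psi(0,p)$. Up to a constant factor, the differential used in \cite{kr,ikn} is
\begin{equation}\label{Omega}
d\Omega=2i\,\psi(0,p)\psi(0,\s p)\,\frac{dk_1}{J_2},\qquad (J_1,J_2)=J\bigl(\psi(\cdot,\s p),\psi(\cdot,p)\bigr).
\end{equation}

\begin{theo}\label{index}
Let $u$ be regular. Then the following assertions hold.
\begin{enumerate}
\item $\G$ is connected. Every singular point of $F$ is a node with a two-dimensional space of Bloch solutions. It is either an isolated point of $F\cap\Pi$ or a crossing of two arcs of $F\cap B$.
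\item With respect to $\tau$, $\G$ is an $(M-d)$-curve with $d=N-\nu$, where $\nu$ is the number of nodes on $B$.
\item The number $I_\e$ of $\s$-invariant ovals in $\Pi_\e$ equals $1$ if $\e=0$ and $N_0$ is even, or if $\e\neq0$ and $N_\e$ is odd. Otherwise it equals $0$.
\item Every oval of $\tau$ that is not $\s$-invariant contains an odd number of points of $D$, counted with multiplicity. If one point is removed from each of these ovals, then exactly $d+I-1$ points of $D$ remain, where $I=\sum_\e I_\e$.
\item $d\Omega$ is nonnegative on the ovals of $\s\tau$, oriented as the boundary of the half of $\G_n$ that contains $C^+$.
\end{enumerate}
\end{theo}

The hypothesis on $E_1$ enters mainly through the following lemma.

\begin{lem}\label{key}
Let $u\in\U$, and let $\psi_1,\psi_2$ be linearly independent real solutions. Suppose that the translations by $\Lambda$ preserve their span and act on it with determinant $1$. Then $J(\psi_1,\psi_2)\neq0$.
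\end{lem}

\begin{proof}
Write $v^\perp$ for the rotation of $v$ by $\pi/2$. If $J(\psi_1,\psi_2)=0$, then $[\psi_1,\psi_2]^\perp=\nabla h_0$ with $h_0\in W^{2,2}(T)$. By unique continuation $h_0$ is not constant. Normalize it by $\min h_0=0$, and for $c>0$ put
\[
h=h_0+c,\qquad L=\log h,\qquad u_c=u-2\Delta L .
\]
The potential $u_c\in L^2(T)$ is continuous in $c$ and tends to $u$ as $c\to\infty$. The definition of $h$ gives
\begin{equation}\label{hid}
\Delta h=-2(\nabla\psi_1)^\perp\cdot\nabla\psi_2,\qquad 2\nabla\psi_j\cdot\nabla h=\psi_j\Delta h .
\end{equation}
The second identity shows that $\psi_j/h$ is a solution for the potential $u_c$.

Fix $k_0\in B$ with $E_1(k_0)>0$, so that $k_0\notin F$. We claim that a Bloch solution $\tilde\varphi$ for $u_c$ with quasi-momentum $k_0$ must vanish. Define $a=(a_1,a_2)$ by
\[
\nabla a_j=[\psi_j/h,\tilde\varphi]^\perp=h^{-1}(\psi_j\,g-\tilde\varphi\nabla\psi_j)^\perp,\qquad g:=\nabla\tilde\varphi+\tilde\varphi\nabla L .
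\]
Let $\rho(\g)$ be the matrix by which a translation acts on $(\psi_1,\psi_2)$, and put $S(\g)=e^{ik_0\cdot\g}\rho(\g)$. The two characters occurring in $\rho$ are mutually inverse multipliers of Bloch solutions. Hence the two characters occurring in $S$ are nontrivial. A group is not a union of two proper subgroups, so $S(\g_0)-1$ is invertible for some $\g_0$.

Choose the constants of integration so that $a(x+\g_0)=S(\g_0)a(x)$. For any $\g$ the vector $a(x+\g)-S(\g)a(x)$ is constant and fixed by $S(\g_0)$, so it is zero. Since $\det\rho=1$, the function
\[
\varphi=\tilde\varphi+a_1\psi_2-a_2\psi_1
\]
has quasi-momentum $k_0$. From the formula for $\nabla a_j$ and (\ref{hid}) we get
\[
\nabla\varphi=g+a_1\nabla\psi_2-a_2\nabla\psi_1,\qquad
\nabla a_1\cdot\nabla\psi_2-\nabla a_2\cdot\nabla\psi_1=\tilde\varphi\Delta L-\nabla\tilde\varphi\cdot\nabla L .
\]
It follows that
\[
\Delta\varphi=\Delta\tilde\varphi+2\tilde\varphi\Delta L+u(a_1\psi_2-a_2\psi_1)=u\varphi,\qquad [\psi_j,\varphi]^\perp=\nabla(ha_j).
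\]
The first equation gives $\varphi=0$, because $k_0\notin F$. By the second, $ha$ is a constant vector. It is fixed by $S(\g_0)$, so $a=0$ and $\tilde\varphi=0$, as claimed.

By continuity in $c$, the lowest eigenvalue for $u_c$ at $k_0$ is positive for all $c>0$. Apply its quadratic form to the real function $f_c=c^2/h^2$. Since $\nabla f_c=-2f_c\nabla L$, we have $-2\langle f_c^2\Delta L\rangle=-2\|\nabla f_c\|^2$. Therefore
\[
0<\|\nabla f_c\|^2+\langle(|k_0|^2+u_c)f_c^2\rangle=-\|\nabla f_c\|^2+\langle(|k_0|^2+u)f_c^2\rangle .
\]
By (\ref{form}), $\|\nabla f_c\|\le C\|f_c\|$ with $C$ independent of $c$.

As $c\to0$, the functions $f_c\le1$ converge to the indicator of $Z=\{h_0=0\}$. So this indicator belongs to $W^{1,2}(T)$, and $Z$ has measure zero. The H\"older continuity of $h_0$ implies $h_0^{-2}\notin L^2(T)$. Hence $f_c/\|f_c\|=h^{-2}/\|h^{-2}\|$ tends to zero outside $Z$. But this family has norm one and is precompact in $L^2(T)$ by Rellich's theorem. This is a contradiction.
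\end{proof}

We call a nonsingular oval in $\Pi$ \emph{odd} if the real Bloch solutions over it form a M\"obius band.

\begin{lem}\label{local}
Let $u\in\U$ and $k\in F$, and let $m$ be the dimension of the space of Bloch solutions at $k$.

{\rm(i)} If $k\in B$ is not a half-period, then $\partial_\ell A(k)$ is positive definite for some direction $\ell\in\R^2$.

{\rm(ii)} If $k\in\Pi$ is not a half-period, then either $k$ is nonsingular, or $m=2$ and $k$ is a node isolated in $F\cap\Pi$. In the second case, for every nearby potential, the part of $F\cap\Pi$ near $k$ is either such a node or a small odd oval.

{\rm(iii)} If $k$ is a half-period and $m=1$, then the band function vanishing at $k$ has a nondegenerate critical point there.
\end{lem}

\begin{proof}
(i) For a Bloch solution $\psi\ne0$, the functions $\psi$ and $\bar\psi$ have different multipliers. Lemma \ref{key}, applied to $\re\psi$ and $\im\psi$, shows that the real vector $v(\psi)=-iJ(\bar\psi,\psi)$ is nonzero. By the Toeplitz--Hausdorff theorem the vectors $v(\psi)$ with $\|\psi\|=1$ form a compact convex set. Choose $\ell$ with $\ell\cdot v>0$ on this set, and use (\ref{A}).

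(ii) By Lemma \ref{key}, $J(\psi',\psi)\ne0$ for all nonzero real Bloch solutions $\psi$ at $k$ and $\psi'$ at $-k$. So $J(\cdot,\psi)$ is an injective map to $\R^2$, and $m\le2$. If $m=1$, the point is nonsingular by (\ref{A}).

Let $m=2$. Then $J(\cdot,\psi)$ is onto, so the linear part of $A(k+iq)$ is invertible for every real $q\ne0$. Thus $\det A$ has a definite Hessian on $\Pi$. By the Morse lemma, for nearby potentials $F\cap\Pi$ is locally empty, a node, or an oval. Moreover, for each $z\in\R^2\setminus0$ the map $q\mapsto A(k+iq)z$ has an invertible differential at $0$. Hence for nearby potentials it has exactly one zero near $0$. So the local set is not empty. If it is an oval, then $\ker A$ maps it bijectively onto $\R P^1$, and the oval is odd.

(iii) The band function $E$ is analytic and even about $k$. For real $q\ne0$ let $\psi_t$ be a real eigenfunction with quasi-momentum $k+itq$ and eigenvalue $E(k+itq)=O(t^2)$, analytic in $t$. Its derivative $\dot\psi$ at $t=0$ solves (\ref{shrod}), and
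\[
\dot\psi(x+\g)=\pm\bigl(\dot\psi(x)-(q\cdot\g)\psi_0(x)\bigr),\qquad \pm=e^{ik\cdot\g}.
\]
So Lemma \ref{key} applies to $\psi_0,\dot\psi$. Differentiating the identity
$\langle\psi_{-t}\psi_t\rangle\nabla E(k+itq)=-iJ(\psi_{-t},\psi_t)$ gives
$\langle\psi_0^2\rangle E''(k)q=-2J(\psi_0,\dot\psi)\ne0$.
\end{proof}

In case (i) the $m$ band functions increase strictly in the direction $\ell$ near $k$, for $u$ and for all nearby potentials. Their zero sets are therefore $m$ graphs over a line transversal to $\ell$, and they depend continuously on the potential. The point $k$ is singular exactly when $m\ge2$.

For regular $u$ it follows that each $\{E_j=0\}/\s$ is a finite union of disjoint circles in the sphere $B/\s$. Let $s$ be the total number of these circles, over all $j$. Let $r$ be the number of components of $F_n\cap\Pi$, including isolated nodes. By Lemma \ref{local}, the numbers $r$, $s$, $I_\e$ are locally constant on the set of regular potentials, and so are the $N_\e$.

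We now describe the deformation. After a small perturbation of $u$ we may assume that the negative eigenvalues of each $H(\e)$ are simple. Indeed, for orthonormal real eigenfunctions $\psi_1,\psi_2$ the functions $\psi_1^2-\psi_2^2$ and $\psi_1\psi_2$ cannot both vanish identically, so a multiple eigenvalue can be split at first order. Choose $C$ with $E_1>-C$ on $B$. The \emph{standard path} consists of the segment from $1$ to $u+C$, followed by
\[
u-E,\qquad -C\le E\le0 .
\]
Since $E_1(k)$ is concave in the potential, it is positive on all of $B$ along the first segment. The whole path lies in $\U$. Its potentials are regular except when $E$ is one of the $N$ negative (anti)periodic eigenvalues.

Let $E_j(\e)$ be such an eigenvalue, and put $t=E-E_j(\e)$. By Lemma \ref{local}(iii) and the equivariant Morse lemma, $F$ is given near $\e$ by one of the equations
\begin{equation}\label{models}
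q_1^2+q_2^2=t,\qquad q_1q_2=t,\qquad -q_1^2-q_2^2=t .
\end{equation}
We call these cases a minimum, a saddle and a maximum. The change of coordinates is odd, real and orientation preserving. So $\s q=-q$, the torus $B$ is given by real $q$, and $\Pi$ by imaginary $q$.

\begin{lem}\label{count}
No maximum occurs on the standard path. For every regular potential,
\begin{equation}\label{R}
\frac{r+I}2+s=\frac{G_n}2+1 .
\end{equation}
\end{lem}

\begin{proof}
At a saddle the two branches of the hyperbola $q_1q_2=t$ in $B$ are identified by $\s$. In the coordinate $(q_1+iq_2)^2$ on $B/\s$ they become a straight line, which moves continuously across the origin. The same happens in $\Pi/\s$. So a saddle does not change the topology of either quotient set. At a minimum a $\s$-invariant oval in $\Pi$ disappears and a circle in $B/\s$ appears.

Up to the first maximum of $E_j$, the set $\{E_j\le E\}/\s$ is therefore a union of disjoint discs in the sphere. Just before this maximum, one of the discs is bounded by a small circle around $\e$ and does not contain $\e$. It is then the whole complement of a small neighborhood of $\e$. Hence $\max E_j=E_j(\e)<0$, which contradicts $\max E_1>0$.

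The left side of (\ref{R}) is $s$ plus the number of components of $(F_n\cap\Pi)/\s$. We have just seen that it is constant along the path. For $u=1$ the surface $\G_n$ is an annulus, and by Lemma \ref{local}(ii) all singular points are isolated nodes in $\Pi$. So (\ref{G}) gives $r=G_n+1$, while $I=1$ and $s=0$.
\end{proof}

\begin{lem}\label{harnack}
For regular $u$, Theorem \ref{main} and assertion {\rm(1)} of Theorem \ref{index} hold.
\end{lem}

\begin{proof}
If $E_1$ vanishes somewhere, then $F\cap B$ contains an arc. If not, the segment from $1$ to $u$ consists of regular potentials, so $I_0=1$ and $F\cap\Pi$ contains an oval. In both cases some component of $\G_n$ is invariant under $\s\tau$ or $\tau$. It contains both $C^\pm$, so $\G_n$ is connected.

The involution $\s$ acts freely. By (\ref{G}), the genus of $\G_n/\s$ is
\[
g=\frac{G_n}2-{\sum}'\delta_p ,
\]
where the prime means that the singular points are counted modulo $\s$.

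Now we count the ovals of $\G_n/\s$. Each component of $(F_n\cap\Pi)/\s$ other than an isolated node gives an oval. At a singular point $p\in B$ there are $2m_p$ real half-branches, where $m_p$ is the dimension of the space of Bloch solutions. The zero sets of the band functions join them in pairs in one way, and the normalization joins them in another. One pairing is obtained from the other by at most $m_p-1$ switches, and each switch changes the number of circles by at most one. So by (\ref{R}) the number of ovals is at least
\[
\frac{G_n}2+1-{\sum_{p\in\Pi}}'1-{\sum_{p\in B}}'(m_p-1).
\]
By Harnack's inequality it is at most $g+1$. Hence
\[
{\sum}'\delta_p\le{\sum_{p\in\Pi}}'1+{\sum_{p\in B}}'(m_p-1).
\]
But $\delta_p\ge1$ at every singular point, and $\delta_p\ge m_p(m_p-1)/2$. So there are no singular points outside $B\cup\Pi$, and on $B$ we have $m_p=2$ and $\delta_p=1$. A point with $\delta_p=1$ and four real half-branches is a node with real branches. Finally, Harnack's inequality is an equality.
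\end{proof}

Thus for regular $u$ the set $F^\circ$ has two components $F^\pm\supset C^\pm$, and $F^\pm/\s$ are planar. We orient the nonsingular points of $F_n\cap(B\cup\Pi)$ as the boundary of $F^+$, and we identify each $\Pi_\e$ with $\R^2$ by $\im k$. An isolated node has one branch in each of $F^\pm$. We call it \emph{clockwise} if $\im k$ maps the tangent line of the branch in $F^+$ onto $\R^2$ preserving orientation.

\begin{lem}\label{orient}
For regular $u$ the following properties hold:

{\rm(a)} all components of $F_n\cap\Pi$ are clockwise, and none lies inside another;

{\rm(b)} every oval in $\Pi$ that is not $\s$-invariant is odd;

{\rm(c)} every arc of $\{E_j=0\}$ has the region $\{E_j<0\}$ on its right.

\noindent
Moreover, $r=G_n+1-N$, and assertion {\rm(3)} of Theorem \ref{index} holds.
\end{lem}

\begin{proof}
For $u=1$ the domain $F^+$ is given by $|\zeta|>1$, and $\im k=(\zeta+1/\bar\zeta)/2i$ preserves orientation on it. So the lemma holds in this case.

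Let $u_0\in\U$, regular or not. A path given by Lemma \ref{path} persists under small changes of the potential. Hence the points near a given point of $F^\circ(u_0)$ lie in the same half for all regular $u$ near $u_0$. This has two consequences.

First, the orientation near a nonsingular point of $F(u_0)$ in $B\cup\Pi$ is the same for all such $u$.

Second, consider an isolated node or a minimum of $u_0$. Near it $F$ has an equation $(q_1+iq_2)(q_1-iq_2)=t$, with $\Pi$ given by imaginary $q$. The real locus is $|q_1+iq_2|=|q_1-iq_2|$, and $F^+$ is the same side of it for all such $u$. Suppose that this is the side $|q_1+iq_2|>|q_1-iq_2|$. Then the real locus is a clockwise oval in $\Pi$ for $t<0$, a clockwise node for $t=0$, and, in the case of a minimum, a clockwise circle in $B$ for $t>0$. For the other side all three are counterclockwise.

Near a point as in Lemma \ref{local}(i), the branches of $F$ are transversal to $\ell$, and the negative side of each of them lies in the direction $-\ell$. So it suffices to check (c) at one point of each oval of $\s\tau$ on $\G$. For the same reason, no such oval is contained in a small neighborhood of this point.

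Together with Lemma \ref{local}(ii), these observations show that the validity of (a)--(c) is locally constant on the set of regular potentials. It remains to pass the minima and saddles on the standard path, from $t<0$ to $t>0$.

At a minimum a $\s$-invariant oval disappears. It was clockwise by (a), so the new circle in $B$ is clockwise and satisfies (c). Both $r$ and $I_\e$ decrease by one.

At a saddle we parameterize the curve $q_1q_2=t<0$ by $q_1$. By (c), the positive real axis is oriented in the direction of increasing $q_1$. So the quadrant $0<\arg q_1<\pi/2$ lies in $F^+$, and the positive imaginary axis is oriented towards the origin. Write $q=i\kappa$. Then the arc $\kappa_1\kappa_2=|t|$, $\kappa_1>0$, of $F\cap\Pi_\e$ is traversed with $\kappa_1$ decreasing, and the origin is on its left.

By (a), the origin therefore lies outside the oval $O$ that contains this arc. A $\s$-invariant oval encloses the origin, so the opposite arc belongs to a different oval $\s O$. As $t$ passes zero, the interiors of $O$ and $\s O$ are joined by a band, and one clockwise $\s$-invariant oval is formed. Properties (a)--(c) are preserved, $r$ decreases by one, and $I_\e$ increases by one.

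Thus each of the $N$ eigenvalues lowers $r$ by one, which gives $r=G_n+1-N$. Two $\s$-invariant ovals in one plane would be nested, so $I_\e\in\{0,1\}$. This number changes at each eigenvalue of $H(\e)$. Initially $I_0=1$ and $I_\e=0$ for $\e\ne0$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Assertions (1) and (3) have been proved. Let $\nu'$ be the number of isolated nodes in $F_n$. Then $g_n=G_n-\nu-\nu'$, and $\tau$ has $r-\nu'=G_n+1-N-\nu'$ ovals on $\G_n$. This gives (2).

Next we show that the vector $J$ in (\ref{Omega}) does not vanish on $\G$. At a nonsingular point this follows from (\ref{A}). At a node let $A^{(1)}(q)$ be the linear part of the $2\times2$ matrix $A$, and let $q_0$ be tangent to a branch. The quadratic form $\det A^{(1)}$ is nondegenerate, so $A^{(1)}(q_0)$ has rank one. The Bloch solutions extend holomorphically along the branch, and $\psi(\cdot,p)$ and $\psi(\cdot,\s p)$ correspond to the right and left kernels of $A^{(1)}(q_0)$. Hence $J$ is a nonzero multiple of the gradient of $\det A^{(1)}$ at $q_0$, which is nonzero.

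Differentiating $H(k)\xi=0$ along $\G$ gives $J\cdot dk=0$. Also $dk\ne0$, because all branches are smooth. So $dk_1/J_2=-dk_2/J_1$ is holomorphic and has no zeros, and the divisor of $d\Omega$ is $D+\s D$.

By Lemma \ref{asym}, on $C^+$ we have $J_2=(1+o(1))\zeta$ and $d\Omega=(i+o(1))\,d\zeta/\zeta$. The value of $d\Omega$ on the tangent vector therefore has winding number zero along $C^+$, and by symmetry along $C^-$. By the Poincar\'e--Hopf theorem, $d\Omega$ has $-\chi(\G_n)=2g_n$ zeros in $\G_n$. Hence $D$ has $g_n$ points there.

On an odd oval, evaluation at $x=0$ is a section of a nonorientable real line bundle, so it has an odd number of zeros. By Lemma \ref{orient}(b) this applies to each of the $g_n+1-d-I$ ovals that are not $\s$-invariant. This proves (4).

On $B$ we may take $\|\psi\|=1$ and $\psi(\cdot,\s p)=\bar\psi(\cdot,p)$. At nonsingular points $J=i\nabla E_j$, so $d\Omega=2|\psi(0,p)|^2dk_1/\partial_2E_j$. By Lemma \ref{orient}(c) the vector $(\partial_2E_j,-\partial_1E_j)$ is positively oriented. This proves (5).
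\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For small $\alpha>0$ the potential $u+\alpha$ is regular. A path in $F^\circ(u)$ from $C^+$ to $C^-$ would persist for $u+\alpha$, contrary to Lemma \ref{harnack}. So by Lemma \ref{path} the set $F^\circ(u)/\s$ has exactly two components. Each of its compact subsurfaces is homeomorphic to a subsurface of $F^\circ(u+\alpha)/\s$. Hence both components are planar. The nonreal part of $\G_n/\s$ differs from $F^\circ(u)/\s$ by finitely many points, so $\G_0$ is an $M$-curve.

Suppose that $p\notin B\cup\Pi$ is a singular point of $F(u)$. Take a small ball $V$ about $p$, disjoint from $B\cup\Pi$ and from $\s V$. By Lemma \ref{harnack}, $F(u+\alpha)\cap V$ is nonsingular, so it is the Milnor fibre. Being connected, it embeds in one of the planar halves, say in $F^+(u+\alpha)/\s$.

By Lemma \ref{path}, applied to $u$, each boundary circle of the fibre can be joined outside $V\cup\s V$ to $C^+$ or $C^-$. It must be $C^+$. Every circle in a planar surface separates it, so the fibre has only one boundary circle. It is therefore a disc. This is impossible, since its first Betti number is positive.
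\end{proof}

\begin{rem}
Let $H>0$, which is weaker than $u>0$. Then $d=0$ and $I=1$. So $\G$ is an $M$-curve, every oval but one carries exactly one simple pole, and there are no other poles.

The presentation by cuts in \cite{ikn} also follows. The half of $\G_n$ containing $C^+$ is planar, and its ovals are contractible in $X$, so $k$ lifts to a single-valued function on it. The function $ik_1$ maps each oval into a horizontal line and maps $C^+$ onto a simple closed curve. By the argument principle it is a conformal map onto a domain with horizontal slits. We do not estimate the lengths of the slits.
\end{rem}

\begin{rem}
Theorem \ref{main} includes the eigenlevels. At a simple eigenvalue below the top of the first band, (\ref{models}) with $t=0$ shows that $\e$ is a node with two $\s$-invariant branches. So $\s$ acquires a pair of fixed points on $\G$, as in the generalized Novikov--Veselov construction of \cite[\S4]{ikn}.
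\end{rem}

\section{The Fermi curve above the first band}

It is natural to ask whether $\G_0$ is an $M$-curve for every real potential. The answer is negative, and the bound in Theorem \ref{main} is exact.

\begin{theo}\label{sharp}
For every lattice there is a real trigonometric polynomial $u$, with arbitrarily small coefficients, that has the following property. For all $E>\max_BE_1$ sufficiently close to $\max_BE_1$, the real points do not divide the curve $\G_0$ of the potential $u-E$. In particular, this curve is not an $M$-curve.
\end{theo}

\begin{lem}\label{crit}
The conclusion of Theorem \ref{sharp} holds for every $u$ such that $E_1$ attains its maximum at a point $k_0$ which is not a half-period and at which $E_1(k_0)<E_2(k_0)$.
\end{lem}

\begin{proof}
Take a small ball $V$ centered at $k_0$. It is invariant under $\s\tau$ and misses $\Pi$. In $V$ the curve of $u-E$ is given by the analytic equation $E_1(k)=E$. For $E=E_1(k_0)$ it has an isolated singular point at $k_0$. For slightly larger $E$ it is the Milnor fibre, which is connected, is invariant under $\s\tau$, and has no points in $B$.

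So some component of $F^\circ$ is invariant under $\s\tau$. By Lemma \ref{path} it contains one of the curves $C^\pm$, and hence both. By the same lemma $F^\circ$ is connected.
\end{proof}

We prove Theorem \ref{sharp} by two examples. For $u=0$ the first band function is ${\rm dist}(k,\Lambda^*)^2$. It attains its maximum exactly at the vertices of the Voronoi cell of $\Lambda^*$, and it decreases at least linearly away from them. So for a potential of size $O(\alpha)$ in the uniform norm, every maximum point of $E_1$ is within $O(\alpha)$ of a vertex.

\medskip
\noindent\textbf{Example 1.} Let the lattice be nonrectangular. The vertices form two classes $\pm K\in B$, which are not half-periods. The class $K$ has exactly three shortest representatives $K_1,K_2,K_3$. With indices taken modulo $3$, put
\[
u=\alpha\sum_{j=1}^3\sin\bigl((K_j-K_{j+1})\cdot x\bigr).
\]
For $k=K_1+\alpha q$ with bounded $q$, the three lowest eigenvalues are $|K_1|^2+\alpha\lambda_j(q)+O(\alpha^2)$. Here $\lambda_j(q)$ are the eigenvalues of the Hermitian matrix with diagonal entries $2K_j\cdot q$ and with $1/(2i)$ in the positions $(1,2)$, $(2,3)$, $(3,1)$.

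If a Hermitian $3\times3$ matrix has a multiple eigenvalue, then it is a scalar matrix plus a matrix of rank at most one. The product of its entries in these three positions is then real. Since $(2i)^{-3}$ is not real, the $\lambda_j(q)$ are distinct for every $q$. Hence Lemma \ref{crit} applies for small $\alpha>0$.

For the hexagonal lattice, let $b$ be a shortest nonzero vector of $\Lambda^*$. The top of the first band is close to $|b|^2/3$, while the low (anti)periodic eigenvalues are close to integer multiples of $|b|^2/4$. So in this case the topological type of $\G_0$ changes at an energy that is not an eigenlevel.

\medskip
\noindent\textbf{Example 2.} Let $\Lambda^*$ have an orthogonal basis $b_1,b_2$. Put $b=b_1+b_2$ and
\[
u=\alpha\cos(b\cdot x)+\beta\cos(b_1\cdot x),\qquad 0<\beta\ll\alpha\ll1 .
\]
The vertices form the single class $\e=b/2$.

First let $\beta=0$. Then $H(k)$ does not mix different cosets of $\mathbb Zb$ in the Fourier expansion. At $k=\e+q$ with $q=O(\alpha)$, the four lowest eigenvalues are, up to $O(\alpha^2)$,
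\[
|\e|^2\pm\sqrt{\alpha^2/4+(b\cdot q)^2},\qquad |\e|^2\pm(b_1-b_2)\cdot q .
\]
At $q=0$ the lowest one is simple, and its Bloch eigenfunction depends only on $b\cdot x$. Multiplying it by $e^{iq\cdot x}$ shows that $E_1(\e+q)=E_1(\e)+|q|^2$ for small $q\perp b$. So no maximum point of $E_1$ is a half-period.

Let $k_0=\e+q$ be a maximum point. The formulas show that $E_1(k_0)$ has multiplicity at most two. If the multiplicity is two, then the eigenfunctions belong to different cosets. Up to $O(\alpha)$ and the common factor $e^{iq\cdot x}$, they are
\[
\psi_1=c_+e^{ib\cdot x/2}+c_-e^{-ib\cdot x/2},\qquad \psi_2=e^{\pm i(b_1-b_2)\cdot x/2},
\]
with $|c_\pm|$ bounded away from zero. Hence $w=\langle\bar\psi_1\psi_2\cos(b_1\cdot x)\rangle\ne0$.

The reduced Hermitian $2\times2$ matrix near $k_0$ is diagonal for $\beta=0$. So its off-diagonal entry is $\beta(w+o(1))$ as $(k,\beta)\to(k_0,0)$. For small $\beta>0$ its eigenvalues are therefore distinct on a neighborhood of $k_0$ that does not depend on $\beta$.

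The maximum points for $\beta=0$ form a compact set, and those for small $\beta$ lie close to it. So they are not half-periods, and $E_1$ is simple at each of them. Lemma \ref{crit} applies, and the proof of Theorem \ref{sharp} is complete.

\end{document}
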